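\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,xspace,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\newcommand{\lAP}{\le_{\textnormal{AP}}}
\newcommand{\eAP}{\equiv_{\textnormal{AP}}}
\newcommand{\MIS}{\textnormal{MIS}}
\newcommand{\SAT}{\textnormal{SAT}}
\newcommand{\numP}{\textnormal{\#P}\xspace}
\newcommand{\sat}{\textnormal{\#SAT}\xspace}
\newcommand{\bis}{\textnormal{\#BIS}\xspace}
\newcommand{\is}{\textnormal{\#IS}\xspace}
\newcommand{\maxlbis}{\textnormal{\#MaximalBIS}\xspace}

\title{Approximately Counting Maximal Independent Sets\\ in Bipartite Graphs: A Direct Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
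\maketitle

\begin{abstract}
Goldberg, Gysel and Lapinskas proved that counting the maximal independent sets of a bipartite graph is equivalent to \sat under approximation-preserving reductions. We give a short proof which uses no earlier hardness result. A CNF formula is turned directly into a bipartite graph whose number of maximal independent sets, divided by a known power of two, equals the number of satisfying assignments up to an arbitrarily small additive error. Their theorem on minimal vertex separators then follows by adding two vertices and some disjoint edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

A maximal independent set is a local optimum: no single vertex can be added to it. A maximum independent set is a global optimum. Local optima are usually the easier ones to find or to list, but Goldberg, Gysel and Lapinskas~\cite{GGL} discovered that approximate counting can put the two in the opposite order. Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} had shown that, under approximation-preserving (AP) reductions, counting the maximum independent sets of a bipartite graph is equivalent to \bis, the problem of counting all of its independent sets. This problem is not known to be NP-hard to approximate. The main theorem of~\cite{GGL} says that counting the \emph{maximal} independent sets of a bipartite graph is equivalent to \sat, and so is as hard to approximate as anything in \numP.

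The proof in~\cite{GGL} is the last link in a chain of reductions. First, counting maximum independent sets in general graphs is \sat-hard to approximate, by the NP-completeness of the decision problem and the randomised bisection technique of Valiant and Vazirani~\cite{VV} (see \cite[Theorem~1]{DGGJ}). Second, a blow-up of the vertices transfers this hardness to \is, the problem of counting all independent sets in a general graph~\cite[Theorem~3]{DGGJ}. Third, an instance of \is is made bipartite by thickening and stretching its edges and attaching a pendant vertex to each original vertex, and the resulting paths are analysed case by case.

In this paper we replace the whole chain by one reduction from \sat. The maximal independent sets of a bipartite graph correspond to the unions of neighbourhoods of vertices on one side. We choose the neighbourhoods so that, once the literals in a union are specified, the possible unions are exactly the sets lying between two fixed sets. Their number is therefore a power of two, and the exponent takes its largest possible value precisely at satisfying assignments. The proof needs no intermediate problem, no randomisation and no cited theorem.

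The second theorem of~\cite{GGL} concerns minimal vertex separators, whose number governs the running time of several algorithms for treewidth and phylogeny. It is proved there independently of the first, by way of a promise version of not-all-equal satisfiability and the problem of counting largest minimal edge separators. We show that it is a short consequence of the first theorem.

Several of our ingredients are known. The correspondence between maximal independent sets and unions appears in Bruhn, Charbit, Schaudt and Telle~\cite{BCST}, and is used in~\cite{GGL} to transfer hardness in the other direction, from graphs to set systems. It also underlies a recent running-time lower bound of Chen et al.~\cite{Chen} for counting maximal bicliques exactly. Replicating part of an instance until the desired configurations dominate the count is a standard device~\cite{JVV,DGGJ,GGL}. Our blocks behave like induced matchings which can be switched off by a conflicting choice, and a similar mechanism occurs in the work of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} on the hardness of finding large induced matchings. Finally, the correspondence between minimal $(s,t)$-separators and minimal vertex covers in Section~\ref{sec:minsep} is noted by Korhonen~\cite{Kor}. To our knowledge, the encoding of a formula in Section~\ref{sec:maxl-bis} and the padding argument in Section~\ref{sec:minsep} are new.

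\subsection{Detailed Results}

Both theorems below are due to Goldberg, Gysel and Lapinskas, and are numbered as in~\cite{GGL}. Our contribution is their proofs. The notation for AP-reductions is explained in Section~\ref{sec:notation}.

\begin{defn}
An independent set $I$ of a graph is \emph{maximal} if every vertex outside $I$ has a neighbour in $I$.
\end{defn}

\begin{prob}\label{prob:maxlbis}
\maxlbis.\\
\textbf{Input:} A bipartite graph $G$.\\
\textbf{Output:} The number $\MIS(G)$ of maximal independent sets of $G$.
\end{prob}

\begin{prob}\label{prob:sat}
\sat.\\
\textbf{Input:} A Boolean formula $\phi$ in conjunctive normal form.\\
\textbf{Output:} The number $\SAT(\phi)$ of satisfying assignments of $\phi$.
\end{prob}

Section~\ref{sec:maxl-bis} contains the proof of the main theorem.

\begin{thm}\label{thm:main}
$\maxlbis \eAP \sat$.
\end{thm}

We turn to separators, which are treated in Section~\ref{sec:minsep}.

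\begin{defn}
Let $s$ and $t$ be vertices of a graph $G$. An \emph{$(s,t)$-separator} is a set $X \subseteq V(G)\setminus\{s,t\}$ which meets every path from $s$ to $t$. It is \emph{minimal} if none of its proper subsets has this property. A \emph{minimal separator} is a minimal $(s,t)$-separator for some pair $s,t$, and it is \emph{inclusion-minimal} if it properly contains no other minimal separator.
\end{defn}

\begin{prob}\label{prob:seps}
The five separator problems.\\
\textbf{Input:} A bipartite graph $G$, together with two vertices $s$ and $t$ in (a) and (b).\\
\textbf{Output:} The number of
\begin{enumerate}
\item[(a)] minimal $(s,t)$-separators of $G$;
\item[(b)] minimal $(s,t)$-separators $X$ for which $G-X$ has exactly two components;
\item[(c)] minimal separators of $G$;
\item[(d)] minimal separators $X$ for which $G-X$ has exactly two components;
\item[(e)] inclusion-minimal separators of $G$.
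\end{enumerate}
\end{prob}

\begin{thm}\label{thm:seps}
Each of the five separator problems is \numP-complete and is equivalent to \sat under AP-reduction.
\end{thm}

\section{Preliminaries}\label{sec:notation}

For a vertex $v$ of a graph, $N(v)$ is its set of neighbours. For a set $X$ of vertices, $N(X)=\bigcup_{v\in X}N(v)$; in particular $N(\emptyset)=\emptyset$. The negation of a literal $\ell$ is written $\overline{\ell}$. We regard a clause as a set of literals, and we identify a truth assignment with the set of literals that it makes true.

We use the framework of~\cite{DGGJ}. A \emph{randomised approximation scheme} for a counting function $f$ receives an instance $x$ and a tolerance $\varepsilon\in(0,1)$. With probability at least $3/4$, it returns a rational number between $e^{-\varepsilon}f(x)$ and $e^{\varepsilon}f(x)$. An \emph{AP-reduction} from $f$ to $g$ is an oracle algorithm which is such a scheme for $f$ whenever its oracle is such a scheme for $g$. The reciprocals of the tolerances in its oracle calls must be polynomial in $|x|$ and $1/\varepsilon$. Its running time must be polynomial in these two quantities and the length of the oracle's answers. We write $f\lAP g$ if there is an AP-reduction from $f$ to $g$, and $f\eAP g$ if there is one in each direction.

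\section{Hardness of \maxlbis}\label{sec:maxl-bis}

We begin with the known correspondence between maximal independent sets and unions, and include its proof.

\begin{lem}\label{lem:unions}
If $G$ is bipartite with vertex classes $A$ and $B$, then $\MIS(G)$ is the number of distinct sets $N(X)$ with $X\subseteq A$.
\end{lem}

\begin{proof}
Let $I$ be a maximal independent set and let $U=B\setminus I$. A vertex lies in $I$ exactly when it has no neighbour in $I$. Hence $U=N(I\cap A)$ and
\begin{equation}\label{eq:I}
I=\{a\in A \mid N(a)\subseteq U\}\cup(B\setminus U).
\end{equation}
Conversely, if $U=N(X)$ with $X\subseteq A$, then \eqref{eq:I} defines an independent set $I$ with $B\setminus I=U$. It is maximal, since each vertex of $A\setminus I$ has a neighbour in $B\setminus U$ and each vertex of $U$ has a neighbour in $X\subseteq I$. So $I\mapsto B\setminus I$ is the required bijection.
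\end{proof}

\begin{thmone}
$\maxlbis \eAP \sat$.
\end{thmone}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0.7mm}]
\node[dot,label=above:$x$] (x) at (0,2) {};
\node[dot] (f1) at (1.4,2) {};
\node[dot] (f2) at (2.1,2) {};
\node[dot] (o1) at (3.7,2) {};
\node[dot] (o2) at (4.4,2) {};
\node[dot] (o3) at (6.0,2) {};
\node[dot] (o4) at (6.7,2) {};
\node[dot,label=above:$\overline{x}$] at (8.1,2) {};
\draw[rounded corners] (1.1,1.75) rectangle (2.4,2.25);
\draw[rounded corners] (3.4,1.75) rectangle (4.7,2.25);
\draw[rounded corners] (5.7,1.75) rectangle (7.0,2.25);
\node at (1.75,2.55) {$P_{\overline{x}}$};
\node at (4.05,2.55) {$P_{x}$};
\node at (6.35,2.55) {$Q_1$};
\foreach \i/\p in {0/1.0,1/3.0,2/4.2,3/5.4,4/6.6} {
  \node[dot] (a\i) at (\p,0) {};
  \draw[gray!60] (x) -- (a\i) (f1) -- (a\i) (f2) -- (a\i);
}
\foreach \i in {1,2,3,4} { \draw[very thick] (a\i) -- (o\i); }
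\node at (-1.6,2) {$B$};
\node at (-1.6,0) {$x$-vertices};
\end{tikzpicture}
\end{center}
\caption{Part of the graph $G$ for the formula with the single clause $\{x\}$, with $k=2$. Every $x$-vertex is joined to all of $F_x=\{x\}\cup P_{\overline{x}}$ (grey edges). The thick edges allow the points of $O_x=P_x\cup Q_1$ to be added one at a time. The $\overline{x}$-vertices are not drawn.}
\label{fig:reduction}
\end{figure}

\begin{proof}
Given a graph, take a variable $y_v$ for each vertex $v$, a clause $\overline{y_u}\vee\overline{y_v}$ for each edge $\{u,v\}$, and a clause $y_v\vee\bigvee_{u\in N(v)}y_u$ for each vertex $v$. The satisfying assignments correspond exactly to the maximal independent sets, so $\maxlbis\lAP\sat$.

For the converse, let $\phi$ have $n$ variables and clauses $C_1,\dots,C_m$, and let $L$ be the set of all $2n$ literals. Given a tolerance $\varepsilon\in(0,1)$, put $k=2n+\lceil\log_2(4/\varepsilon)\rceil$.

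We build a bipartite graph $G$ with classes $A$ and $B$, illustrated in Figure~\ref{fig:reduction}. The idea is that using a literal gives a free choice of points in its own block and in the blocks of its clauses, but fills the block of its negation. To be precise, take a block $P_\ell$ of $k$ new points for each literal $\ell$, and a block $Q_j$ of $k$ new points for each clause $C_j$. Let $B$ be the union of $L$ and all the blocks. Define the \emph{forced} and \emph{optional} sets of a literal $\ell$ by
\[
F_\ell=\{\ell\}\cup P_{\overline{\ell}},
\qquad
O_\ell=P_\ell\cup\bigcup_{j\,:\,\ell\in C_j}Q_j .
\]
For each $\ell\in L$, the class $A$ has one vertex with neighbourhood $F_\ell$ and, for each $p\in O_\ell$, one vertex with neighbourhood $F_\ell\cup\{p\}$. We call these the \emph{$\ell$-vertices}. The graph $G$ can be constructed in time polynomial in $n$, $m$ and $k$.

Fix $S\subseteq L$, and write $F_S=\bigcup_{\ell\in S}F_\ell$ and $O_S=\bigcup_{\ell\in S}O_\ell$. We count the sets $U=N(X)$, for $X\subseteq A$, with $U\cap L=S$. This condition says that $X$ contains an $\ell$-vertex if and only if $\ell\in S$, so it implies
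\[
F_S\subseteq U\subseteq F_S\cup O_S.
\]
Every set in this range occurs: start with the vertices whose neighbourhoods are $F_\ell$ for $\ell\in S$, and add the desired points of $O_S$ one at a time. The count is therefore $2^{|O_S\setminus F_S|}$. Now $O_S\setminus F_S$ is a union of whole blocks, and the number of these blocks is
\[
w(S)=\bigl|\{\ell\in S \mid \overline{\ell}\notin S\}\bigr|+\bigl|\{j \mid C_j\cap S\neq\emptyset\}\bigr|.
\]
By Lemma~\ref{lem:unions}, $\MIS(G)=\sum_{S\subseteq L}2^{k\,w(S)}$.

The first term of $w(S)$ is at most $n$, with equality exactly when $S$ is a truth assignment. The second is at most $m$, with equality exactly when $S$ meets every clause. Thus $w(S)=n+m$ if $S$ is a satisfying assignment, and $w(S)\le n+m-1$ otherwise. There are $2^{2n}$ sets $S$ and $2^{2n-k}\le\varepsilon/4$, so
\begin{equation}\label{eq:target}
\SAT(\phi)\le\frac{\MIS(G)}{2^{k(n+m)}}\le\SAT(\phi)+\frac{\varepsilon}{4}.
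\end{equation}

The reduction calls the oracle once, on $G$ with tolerance $\varepsilon/2$, and divides the answer by $2^{k(n+m)}$ to obtain a number $z$. It outputs $0$ if $z<1/2$, and $z$ otherwise. Suppose that the oracle call succeeds, as it does with probability at least $3/4$. If $\SAT(\phi)=0$, then $z\le e^{1/2}/4<1/2$ and the output is exact. If $\SAT(\phi)\ge1$, then
\[
\tfrac12<e^{-\varepsilon/2}\,\SAT(\phi)\le z\le e^{\varepsilon/2}(1+\varepsilon/4)\,\SAT(\phi)\le e^{\varepsilon}\,\SAT(\phi).
\]
Hence $\sat\lAP\maxlbis$.
\end{proof}

\section{Minimal separator problems}\label{sec:minsep}

Call a component $C$ of $G-X$ \emph{full} if every vertex of $X$ has a neighbour in $C$. A full component determines $X$, since $X=N(C)\setminus C$. The following facts are standard.

\begin{prop}\label{prop:full}
Let $G$ be a graph and let $X\subseteq V(G)$.
\begin{enumerate}
\item[(i)] $X$ is a minimal $(u,v)$-separator if and only if $u$ and $v$ lie in distinct full components of $G-X$.
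\item[(ii)] A minimal separator $X$ is inclusion-minimal if and only if every component of $G-X$ is full.
\end{enumerate}
\end{prop}

\begin{proof}
A $(u,v)$-separator $X$ is minimal exactly when restoring any one vertex $x\in X$ reconnects $u$ and $v$. This happens exactly when each $x\in X$ has neighbours in both of their components, which gives (i).

For (ii), if every component is full then $G-X'$ is connected for each proper subset $X'$ of $X$. If a component $C$ is not full, then $N(C)\setminus C$ is a proper subset of $X$. It separates $C$ from the other components, so it contains a minimal separator.
\end{proof}

One construction serves for all five problems.

\begin{lem}\label{lem:seps}
Let $H$ be a bipartite graph on $n$ vertices and let $r$ be a positive integer. In time polynomial in $n$ and $r$, one can construct a bipartite graph $G$ with vertices $s$ and $t$ such that the following hold.
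\begin{enumerate}
\item[(i)] $G$ has exactly $2^r\,\MIS(H)$ minimal $(s,t)$-separators.
\item[(ii)] Each of them is inclusion-minimal and leaves exactly two components.
\item[(iii)] $G$ has at most $2^n+3r$ other minimal separators.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H'$ be the disjoint union of $H$ and $r$ single edges, so that $\MIS(H')=2^r\,\MIS(H)$. Form $G$ from $H'$ by joining a new vertex $s$ to all of one vertex class and a new vertex $t$ to all of the other. Then $G$ is bipartite.

Every edge of $H'$ is the middle edge of a path of length three from $s$ to $t$, and every path from $s$ to $t$ uses an edge of $H'$. So the $(s,t)$-separators of $G$ are the vertex covers of $H'$. The minimal ones are the complements in $V(H')$ of the maximal independent sets of $H'$, which proves (i).

Every vertex of $H'$ is adjacent to $s$ or to $t$. Deleting a minimal $(s,t)$-separator therefore leaves exactly two components, and (ii) follows from Proposition~\ref{prop:full}.

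Any minimal separator $X$ leaves two distinct full components. If one contains $s$ and the other contains $t$, then $X$ is a minimal $(s,t)$-separator. Otherwise one of them is a connected set of vertices of $H'$, so it lies inside $H$ or inside one of the $r$ added edges. There are at most $2^n+3r$ such sets, and each determines $X$. This proves (iii).
\end{proof}

To finish, we use the fact that every function in \numP reduces to \sat by a polynomial-time map which preserves the count (the counting form of Cook's theorem; see~\cite{DGGJ}).

\begin{thmtwo}
Each of the five separator problems is \numP-complete and is equivalent to \sat under AP-reduction.
\end{thmtwo}

\begin{proof}
By Proposition~\ref{prop:full}, each kind of separator can be recognised in polynomial time. So all five problems lie in \numP and are AP-reducible to \sat.

Let $H$ be an $n$-vertex instance of \maxlbis and let $\varepsilon\in(0,1)$. Take the least positive integer $r$ with $(2^n+3r)/2^r\le\varepsilon/4$, so that $r=O(n+\log(2/\varepsilon))$. Let $M$ be any one of the five counts for the instance $(G,s,t)$ of Lemma~\ref{lem:seps}. Then
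\begin{equation}\label{eq:seps}
\MIS(H)\le\frac{M}{2^r}\le\MIS(H)+\frac{\varepsilon}{4}.
\end{equation}
This has the same form as \eqref{eq:target}, so the last paragraph of the proof of Theorem~\ref{thm:main} gives an AP-reduction from \maxlbis to each problem. By Theorem~\ref{thm:main}, each is equivalent to \sat.

For exact counting, fix $\varepsilon=1/2$. Rounding down in \eqref{eq:seps} recovers $\MIS(H)$ from $M$, and rounding down in \eqref{eq:target} recovers $\SAT(\phi)$ from the number of maximal independent sets of a bipartite graph. Hence all five problems are \numP-hard.
\end{proof}

\section*{Index of problems}

\noindent
\maxlbis (Problem~\ref{prob:maxlbis}) \dotfill \pageref{prob:maxlbis}\\
\sat (Problem~\ref{prob:sat}) \dotfill \pageref{prob:sat}\\
The five separator problems (Problem~\ref{prob:seps}) \dotfill \pageref{prob:seps}

\end{document}
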